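\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\IndC}{\mathrm{Ind}\mbox{-}\mathcal{C}}
\newcommand{\sem}[1]{[\![#1]\!]_{M}}

\begin{document}

\title{Topological Galois Theory through Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Caramello's theorem representing certain atomic
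toposes as toposes of continuous group actions, in both its logical and its
categorical form. The equivalence is the stalk functor. We write down its
inverse and verify it directly from the definitions of a sheaf and of a germ.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The purpose of this paper is to give an elementary proof of the main theorem
of Caramello's topological Galois theory \cite{TGT}.

The classical case shows what the equivalence should be. Let $\Omega$ be a
Galois extension of a field $k$, with group $G$. A discrete continuous $G$-set
$X$ gives a sheaf $K\mapsto X^{\mathrm{Gal}(\Omega/K)}$ on the finite
subextensions. One recovers $X$ as the colimit of this sheaf over
$K\subseteq\Omega$, that is as its \emph{stalk}, because each element of $X$
is fixed by an open subgroup.

In \cite{TGT} the finite subextensions are replaced by a small category $\cC$
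with the amalgamation and joint embedding properties, and $\Omega$ by a
universal and ultrahomogeneous object $u$ of $\IndC$. The result is an
equivalence
\[
\Sh(\cC\op,J_{at})\simeq\Cont(\Aut(u)).
\]
This is Theorem 3.5 of \cite{TGT}. Its logical form, Theorem 3.1 of
\cite{TGT}, concerns the classifying topos of an atomic complete theory and
extends a theorem of Blass and \v{S}\v{c}edrov \cite{BSc}. We prove both in
full, as Theorems \ref{categorical} and \ref{logical} respectively.

In either form one has a site $(\cA,J)$, a flat functor $F:\cA\to\Set$ and a
group $G$ acting on $F$. The stalk functor $L$ has a right adjoint
$RX=\Hom_G(F(-),X)$, and the proof rests on two observations:
\begin{enumerate}[(i)]
\item The counit $LRX\to X$ is bijective, for the same reason as in the
classical case;
\item A morphism of sheaves which is bijective on the stalk is an isomorphism,
for the same reason as for sheaves on a space. The group plays no role here.
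\end{enumerate}
By (i), the unit $P\to RLP$ is bijective on the stalk, so by (ii) it is an
isomorphism.

The ingredients are classical. When $\cA$ is a category of coset spaces $G/U$,
the functors $L$ and $R$ and observation (i) come from the proof of Artin's
theorem in section III.9 of \cite{MM}. Observation (ii) is the usual stalk
criterion, and it is folklore that a conservative left adjoint with invertible
counit is an equivalence. Our contribution is to combine them on the
\emph{given} site, so that this site never has to be compared with a category
of coset spaces. The argument differs from the other proofs known to us as
follows.
\begin{enumerate}[(a)]
\item The proof in \cite{TGT} uses the Comparison Lemma to pass to categories
of atoms on both sides. It then shows that $F$ is full and faithful by
constructing provably functional formulae. The categorical form, in which $F$
need not be full and faithful, is deduced through the theory of flat functors
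and earlier results on theories of presheaf type. None of these steps is
needed here.
\item Wrigley recovers the logical form, in section 8.1 of \cite{W}, from his
classification of the open topological groupoids which represent a theory. Our
conditions (C) and (O) below are analogues, for a site and a single point, of
his `conservativity' and `elimination of parameters'. We claim no novelty for
these conditions, but our proof does not use his classification.
\item The theorem can also be approached through the tame infinite Galois
categories of Bhatt and Scholze (Theorem 7.2.5 of \cite{BS}, building on
\cite{N}). One must first decompose sheaves into connected components and
check the axioms of a tame fibre functor. Fullness is then proved by means of
graphs, and essential surjectivity by means of quotients by equivalence
relations. Of all this we keep only conservativity, which is observation (ii).
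\end{enumerate}
Related representation theorems for topological monoids are due to Kondo and
Yasuda \cite{KY} and to Rogers \cite{R}.

We use no result of the works just mentioned. The prerequisites are filtered
colimits of sets, the Yoneda lemma, the definition of the associated sheaf
and, for the logical form only, the standard construction of the syntactic
site.

\section{Flat functors and their stalks}

Let $\cA$ be a small category and $F:\cA\to\Set$ a functor. For $f:b\to a$ and
$y\in F(b)$ we write $fy$ for $F(f)(y)$. For a presheaf $P$ on $\cA$ and
$s\in P(a)$ we write $s\cdot f$ for $P(f)(s)$. Thus $P$ is a \emph{sheaf} for
a Grothendieck topology $J$ if, for each covering sieve $S$ on an object $a$
and each matching family $(s_f)_{f\in S}$ (meaning that $s_{fh}=s_f\cdot h$),
there is exactly one $s\in P(a)$ with $s\cdot f=s_f$ for all $f\in S$.

\subsection{Germs}

An \emph{element} of $F$ is a pair $(a,x)$ with $x\in F(a)$, and an arrow
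$(b,y)\to(a,x)$ is an arrow $f:b\to a$ with $fy=x$. We assume that $F$ is
\emph{flat}, that is, its category of elements is cofiltered: it is non-empty,
any two objects receive arrows from a common object, and any two parallel
arrows are equalized by some arrow. In particular, any two arrows of this
category with the same codomain can be completed to a commutative square.

The \emph{stalk} of a presheaf $P$ is the filtered colimit
\[
LP=\varinjlim_{(a,x)}P(a).
\]
It consists of the \emph{germs} $[s,x]$, for $s\in P(a)$ and $x\in F(a)$,
subject to the relations $[s,fy]=[s\cdot f,y]$. A morphism $\alpha:P\to Q$
induces the map $L\alpha:[s,x]\mapsto[\alpha(s),x]$. Since the colimit is
filtered, any two germs can be written over the same element of $F$, and
\begin{equation}\label{germ}
[s,x]=[t,x']\iff
\begin{array}{l}
x=fy,\ x'=f'y\ \text{ and }\ s\cdot f=t\cdot f'\\
\text{for some element $(b,y)$ and arrows $f,f'$.}
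\end{array}
\end{equation}
If the two germs are written over the same element, we can take $f=f'$, by
composing with an arrow of elements which equalizes them.

The topologies which concern us are those satisfying the following condition:
\begin{enumerate}
\item[(C)] A sieve $S$ on $a$ is $J$-covering if and only if every $x\in F(a)$
has the form $fy$ with $f\in S$.
\end{enumerate}

\begin{lemma}\label{stalk}
Suppose that $J$ satisfies \textup{(C)}. If $\alpha:P\to Q$ is a morphism of
$J$-sheaves and $L\alpha$ is bijective, then $\alpha$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $s,t\in P(a)$ satisfy $\alpha(s)=\alpha(t)$. For each $x\in F(a)$ we have
$[s,x]=[t,x]$, as $L\alpha$ is injective, so $x=fy$ for some $f$ with
$s\cdot f=t\cdot f$. The sieve on which $s$ and $t$ agree is therefore
covering, and $s=t$.

Now let $q\in Q(a)$, and let $S$ be the sieve of those $f$ for which
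$q\cdot f$ lies in the image of $\alpha$. For each $x\in F(a)$ we can write
$[q,x]=[\alpha(t),x']$, as $L\alpha$ is surjective. By (\ref{germ}), $x=fy$
with $q\cdot f=\alpha(t\cdot f')$. So $S$ is covering. Since $\alpha$ is
injective, the preimages of the $q\cdot f$, for $f\in S$, form a matching
family. Let $s\in P(a)$ be its amalgamation. Then $\alpha(s)$ and $q$ agree on
$S$, whence $\alpha(s)=q$.
\end{proof}

\subsection{Algebraic bases}\label{bases}

In the terminology of \cite{TGT}, an \emph{algebraic base} for a group $G$ is
a non-empty family $\cB$ of subgroups which is closed under conjugation and in
which the intersection of any two members contains a member. The unions of
left cosets of members of $\cB$ are the open sets of a group topology. The
category $\Cont(G)$ of discrete continuous $G$-sets consists of the $G$-sets
in which every stabilizer contains a member of $\cB$.

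Suppose that $G$ \emph{acts on $F$}, meaning that each $F(a)$ is a left
$G$-set and each $F(f)$ is equivariant. Write $\cI_x$ for the stabilizer of
$x\in F(a)$. Then
\[
g\,\cI_x\,g^{-1}=\cI_{gx}\qquad\text{and}\qquad\cI_y\subseteq\cI_{fy}.
\]
As $F$ is flat, it follows that the $\cI_x$ form an algebraic base. We give
$G$ the resulting topology, so that $F$ takes values in $\Cont(G)$.

\section{The representation theorem}

\subsection{Statement for a general site}

Let $\ell(a)$ be the sheaf associated to $\cA(-,a)$, so that
$\Hom(\ell(a),Q)\cong Q(a)$ naturally in $a$ and in the sheaf $Q$. An
equivalence $\Sh(\cA,J)\to\Cont(G)$ is said to be \emph{induced by $F$} if its
composite with $\ell$ is isomorphic to $F$.

\begin{theorem}\label{general}
Let $(\cA,J)$ be a small site and $G$ a group acting on a flat functor
$F:\cA\to\Set$. Suppose that \textup{(C)} holds, and that
\begin{enumerate}
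\item[\textup{(O)}] for every element $(a,x)$ of $F$, the orbit $Gx$ is the
image of $F(f)$ for some arrow $f:b\to a$.
\end{enumerate}
Then the stalk functor is an equivalence $\Sh(\cA,J)\simeq\Cont(G)$ induced by
$F$, with quasi-inverse $X\mapsto RX=\Hom_G(F(-),X)$.
\end{theorem}

\begin{proof}
Let $G$ act on the stalk of a presheaf $P$ by $g[s,x]=[s,gx]$. This respects
the relations between germs, and it is continuous because $\cI_x$ fixes
$[s,x]$. For $X$ in $\Cont(G)$, an equivariant map $LP\to X$ and a morphism of
presheaves $P\to RX$ are the same data: a function $\beta(s,x)$ with values in
$X$, equivariant in $x$ and such that $\beta(s,fy)=\beta(s\cdot f,y)$. So $L$
is left adjoint to $R$, with unit and counit
\[
\eta_P(s)(x)=[s,x],\qquad\qquad\epsilon_X[\gamma,x]=\gamma(x).
\]

\emph{$RX$ is a sheaf.} Let $(\gamma_f)_{f\in S}$ be a matching family on a
covering sieve $S$ on $a$. An amalgamation $\gamma:F(a)\to X$ must satisfy
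$\gamma(fy)=\gamma_f(y)$ for $f\in S$, and by (C) this prescribes all its
values. The prescription is consistent. Indeed, if $fy=f'y'$ with $f,f'\in S$,
flatness gives an element $(c,z)$ and arrows $h,h'$ with $hz=y$, $h'z=y'$ and
$fh=f'h'$, whence
\[
\gamma_f(y)=\gamma_{fh}(z)=\gamma_{f'h'}(z)=\gamma_{f'}(y').
\]
The map $\gamma$ is equivariant because the $F(f)$ and the $\gamma_f$ are.

\emph{$\epsilon_X$ is surjective.} Any $v\in X$ is fixed by some $\cI_x$, so
$gx\mapsto gv$ is a well-defined equivariant map $Gx\to X$. Take $f:b\to a$ as
in (O) and $y$ with $fy=x$. The composite $\gamma:F(b)\to Gx\to X$ satisfies
$\epsilon_X[\gamma,y]=v$.

\emph{$\epsilon_X$ is injective.} Write two germs as $[\gamma,x]$ and
$[\gamma',x]$, and suppose that $\gamma(x)=\gamma'(x)$. Then $\gamma$ and
$\gamma'$ agree on $Gx$. Taking $f$ as in (O), we have $x=fy$ for some $y$ and
$\gamma\cdot f=\gamma'\cdot f$, so the germs are equal.

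\emph{$\eta_P$ is invertible when $P$ is a sheaf.} The composite
$\epsilon_{LP}\circ L\eta_P$ is the identity and $\epsilon_{LP}$ is bijective.
Hence $L\eta_P$ is bijective, and Lemma \ref{stalk} applies.

Thus $L$ and $R$ are quasi-inverse equivalences between $\Sh(\cA,J)$ and
$\Cont(G)$. Finally,
\[
\Hom_G(L\ell(a),X)\cong\Hom(\ell(a),RX)\cong\Hom_G(F(a),X)
\]
naturally in $a$ and $X$, so $L\circ\ell\cong F$ by the Yoneda lemma.
\end{proof}

It remains to check (C) and (O) in the two settings of \cite{TGT}. The two
verifications are independent of each other.

\subsection{Logical form}

Let $\bT$ be a geometric theory. All formulae below are geometric, and
provability is in $\bT$. A formula $\psi(\vec x)$ is \emph{$\bT$-complete} if
$\psi\vdash\bot$ is not provable and, for each $\sigma(\vec x)$, one of the
sequents $\psi\vdash\sigma$ and $\psi\wedge\sigma\vdash\bot$ is provable. The
theory is \emph{complete} if the sentence $\top$ is $\bT$-complete. It is
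\emph{atomic} if in each context some disjunction of $\bT$-complete formulae
is provable; this is the syntactic form of the atomicity of its classifying
topos (cf.\ section D3.4 of \cite{El}).

We recall the syntactic site $(\cC_\bT,J_\bT)$ from sections D1.4 and D3.1 of
\cite{El}. Its objects are the formulae-in-context, and its arrows are the
provably functional formulae up to provable equivalence. The category
$\cC_\bT$ has finite limits and is essentially small; as usual we treat it as
small. A sieve $S$ on $\phi(\vec x)$ is covering exactly when the sequent
\begin{equation}\label{cover}
\phi\ \vdash_{\vec x}\ \bigvee_{\theta\in S}(\exists\vec y_\theta)\,
\theta(\vec y_\theta,\vec x)
\end{equation}
is provable, and the representable presheaves are sheaves. A model $M$ of
$\bT$ in $\Set$ gives a functor $\phi\mapsto\sem{\phi}$ which preserves finite
limits. Its category of elements then has finite limits, so it is flat.

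\begin{theorem}[Theorem 3.1 of \cite{TGT}]\label{logical}
Let $\bT$ be atomic and complete. Let $\cI=\{\phi_i(\vec x_i)\mid i\in I\}$ be
a set of $\bT$-complete formulae such that every $\bT$-complete formula
receives an arrow of $\cC_\bT$ from some $\phi_i$. Let $M$ be a model of $\bT$
in $\Set$ such that each $\sem{\phi_i}$ is a non-empty transitive
$\Aut(M)$-set. Then the stabilizers $\cI_{\vec c}$, for $i\in I$ and
$\vec c\in\sem{\phi_i}$, form an algebraic base for $\Aut(M)$, and for the
resulting topology the functor $F=\sem{-}$ induces an equivalence
\[
\Sh(\cC_\bT,J_\bT)\simeq\Cont(\Aut(M)).
\]
Moreover, $F$ restricts to an equivalence from the full subcategory of
$\cC_\bT$ on the $\phi_i$ to the full subcategory of $\Cont(\Aut(M))$ on the
objects isomorphic to one of the $\Aut(M)/\cI_{\vec c}$.
\end{theorem}

\begin{proof}
The group $G=\Aut(M)$ acts on $F$. By soundness and the definition of
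$\bT$-completeness,
\begin{enumerate}
\item[$(*)$] if $\psi$ is $\bT$-complete and some tuple of $M$ satisfies
$\psi\wedge\sigma$, then $\psi\vdash\sigma$ is provable.
\end{enumerate}
Let $\psi$ be $\bT$-complete, and choose an arrow $\theta:\phi_i\to\psi$. As
$\phi_i$ is realized in $M$, so is $\psi\wedge(\exists\vec x_i)\theta$. By
$(*)$, the map $F(\theta)$ is surjective. Hence $\sem{\psi}$ is a single
orbit, and in particular it is non-empty.

\emph{Condition \textup{(O)}.} Any $\vec a\in\sem{\phi}$ satisfies some
$\bT$-complete $\psi$, by atomicity, and $\psi\vdash\phi$ is provable by
$(*)$. For the composite $f:\phi_i\to\psi\to\phi$, the image of $F(f)$ is
$\sem{\psi}=G\vec a$.

\emph{Condition \textup{(C)}.} By (\ref{cover}) and soundness, it is enough to
show that a sequent $\phi\vdash\sigma$ which holds in $M$ is provable. Let
$\psi$ be $\bT$-complete, in the same context. Either
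$\psi\wedge\phi\vdash\bot$ or $\psi\vdash\phi$ is provable. In the second case
a tuple realizing $\psi$ satisfies $\sigma$, and $(*)$ applies. So
$\psi\wedge\phi\vdash\sigma$ is provable in both cases. Taking the disjunction
over $\psi$ gives $\phi\vdash\sigma$, by atomicity.

Theorem \ref{general} now gives the equivalence, for the topology defined by
the stabilizers of all tuples. In the proof of (O) we have $\vec a=f\vec c$
for some $\vec c\in\sem{\phi_i}$, so each such stabilizer contains one of the
$\cI_{\vec c}$. The latter are closed under conjugation, and therefore form an
algebraic base for the same topology. Lastly, $\ell$ is the Yoneda embedding,
so $F\cong L\circ\ell$ is full and faithful. The final assertion follows,
since $\sem{\phi_i}\cong G/\cI_{\vec c}$ for every $\vec c\in\sem{\phi_i}$.
\end{proof}

\subsection{Categorical form}

Let $\cC$ be a small category. The \emph{amalgamation property} (AP) asks that
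every span in $\cC$ be part of a commutative square. The \emph{joint embedding
property} (JEP) asks that any two objects map to a common object. Under AP,
the non-empty sieves form the \emph{atomic topology} $J_{at}$ on $\cC\op$.

The ind-completion $\IndC$ is the category of flat functors $\cC\op\to\Set$,
and it contains $\cC$ through the Yoneda embedding. An object $u$ of $\IndC$
is \emph{$\cC$-universal} if $\Hom(c,u)$ is non-empty for every $c\in\cC$. It
is \emph{$\cC$-ultrahomogeneous} if, for all $j:c\to d$ in $\cC$,
$\chi_1:c\to u$ and $\chi_2:d\to u$, some $g\in\Aut(u)$ satisfies
$g\chi_1=\chi_2j$. Equivalently, $\Aut(u)$ acts transitively on each
$\Hom(c,u)$.

\begin{theorem}[Theorem 3.5 of \cite{TGT}]\label{categorical}
Let $\cC$ be a small non-empty category with AP and JEP, and let $u\in\IndC$
be $\cC$-universal and $\cC$-ultrahomogeneous. Then the subgroups
$\cI_\chi=\{g\in\Aut(u)\mid g\chi=\chi\}$, for $c\in\cC$ and $\chi:c\to u$,
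form an algebraic base for $\Aut(u)$. For the resulting topology, the functor
$F=\Hom(-,u)$ on $\cC\op$ takes values in non-empty transitive continuous
actions and induces an equivalence
\[
\Sh(\cC\op,J_{at})\simeq\Cont(\Aut(u)).
\]
\end{theorem}

\begin{proof}
The functor $F\cong u$ is flat and $\Aut(u)$ acts on it, so the $\cI_\chi$
form an algebraic base by section \ref{bases}. By hypothesis each $F(c)$ is a
single orbit, so (O) holds with $f$ the identity. Each $F(f)$ is an
equivariant map between orbits, hence a surjection onto a non-empty set. The
arrows of a sieve are thus sent to a jointly surjective family if and only if
the sieve is non-empty, which is (C). Now apply Theorem \ref{general}.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}[(a)]
\item The functor $F$ in Theorem \ref{categorical} need not be full and
faithful, so it need not identify $\cC\op$ with a category of coset spaces.
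For example, let $\cC$ be the category of finite extensions of an imperfect
field $k$ inside an algebraic closure $u$, with the $k$-embeddings as arrows.
Then $F(K)$ is a singleton for every purely inseparable $K$.

\item The proofs do not appeal to JEP or to the completeness of $\bT$, and AP
serves only to make $J_{at}$ a topology.

\item The proof of Theorem \ref{categorical} applies unchanged to a universal
and ultrahomogeneous object $u$ of any locally small category $\cD$ containing
$\cC$ as a full subcategory, provided that $\cC/u$ is filtered. For non-empty
$\cC$, conditions (a) and (b) of Theorem 4.3 of \cite{TGT} make $\cC/u$ a
directed preorder. The equivalence of toposes in that theorem therefore holds
even when the arrows of $\cC$ are not strict monomorphisms.
\end{enumerate}
\end{remarks}

\section{Conclusions}

Both forms of the representation theorem come from one adjunction, and the two
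conditions have separate roles. Condition (O) makes the counit invertible,
which exhibits $\Cont(G)$ as a reflective subcategory of the presheaves on
$\cA$ without reference to any Grothendieck topology. Condition (C) then
identifies this subcategory with $\Sh(\cA,J)$.

\end{document}
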